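\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\g{\mathfrak g}
\renewcommand\k{\mathfrak k}
\newcommand\s{\mathfrak s}
\newcommand\p{\mathfrak p}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cT{\mathcal T}
\newcommand\cM{\mathcal M}
\newcommand\one{\mathbf 1}
\newcommand\bt{\boxtimes}
\newcommand\D{\Delta}
\renewcommand\l{\lambda}
\newcommand\om{\omega}
\newcommand\vt{\vartheta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\begin{document}
\title[Branching rules for conformal embeddings]{Branching rules for non-equal rank affine conformal embeddings}
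\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the branching rules for all maximal non-equal rank conformal embeddings at non-integrable levels. These embeddings were classified by Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se. They include the non-critical affine dual pairs $gl(n)\times sl(m)$ and $sp(2n)\times so(m)$ in the Weyl vertex algebra, and four exceptional pairs. The decompositions are infinite and usually not semisimple. We prove that each of them is governed by a braided tensor functor on tilting modules, and we compute the induced homomorphism of representation rings in closed form. This yields all Jordan--H\"older multiplicities, a character identity for each embedding, and the list of completely reducible cases.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a simple complex Lie algebra and $V_k(\g)$ its simple affine vertex algebra at a non-critical level. A reductive subalgebra $\k$ is conformally embedded at level $k$ when the Sugawara vectors of $\k$ and $\g$ agree in $V_k(\g)$. The theory has two basic problems: to list such embeddings, and to decompose $V_k(\g)$ as a $\widehat\k$--module. For maximal $\k$ and $k\ne1$, the first was solved in \cite[Theorem 6.1]{AKMPP}.

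Suppose that $\k$ has smaller rank than $\g$. If $\k$ is simple, then $V_k(\g)$ is a sum of two irreducible modules \cite{AP1,AP2}. The remaining embeddings are
\begin{gather*}
sl(n)\times sl(m)\subset sl(nm)\quad(k=-1),\qquad sp(2n)\times so(m)\subset sp(2nm)\quad(k=-\tfrac12),\\
so(n)\times so(m)\subset so(2\ell)\quad(n,m\text{ odd},\ n+m=2\ell,\ k=2-\ell),\\
G_2\times F_4\subset E_8,\quad A_1\times F_4\subset E_7,\quad A_2\times G_2\subset E_6,\quad A_1\times G_2\subset F_4\quad(k=-\tfrac{h^\vee}6-1),
\end{gather*}
with critical factors excluded. Their decomposition was left open in \cite{AKMPP}. It was known when one factor is abelian (see \cite{AP3}, and \cite{ADS} for a recent treatment in rank two), and for $sl(2)\times so(3)$ \cite[Theorem 9.2]{AKMPP}. Already for $sl(2)\times so(8)$ there are subsingular vectors with no counterpart in classical Howe duality \cite[Section 10]{AKMPP}. Commutants were studied in \cite{LSS,LS}, and the problem for $sl(2)\times so(m)$ was raised again in \cite{AKMPP2}.

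Here we find the branching rules for the whole list. Sections 2--4 develop a general theory, Sections 5 and 6 apply it to the classical and exceptional cases, and Section 7 deals with complete reducibility.

\subsection{The branching functor}\label{hyp}
In every embedding above, the shifted levels $k_i+h_i^\vee$ of the two factors have opposite signs. We therefore fix the following setting. Let $V=\bigoplus_{j\in\frac12\Z_{\ge0}}V_j$ be a simple conformal vertex algebra with $\dim V_0=1$ and $\dim V_j<\infty$. Assume that its conformal vector is the Sugawara vector of $\k=\k_-\oplus\k_+\subset V_1$, where
\begin{itemize}
\item $\k_+$ is simple, with simply connected group $K_+$ and positive rational shifted level $\kappa$;
\item $\k_-$ is the Lie algebra of a connected reductive group $K_-$ acting on $V$, and its shifted level is negative definite.
\end{itemize}

Write $\D(\l),L(\l),T(\l)$ for the Weyl, irreducible and indecomposable tilting modules at negative shifted level. Write $\D^+(\mu),L^+(\mu)$ for the Weyl and irreducible modules at positive shifted level. The lowest conformal weights of $L(\l)$ and $L^+(\mu)$ are denoted by $-h_\l$ and $h_\mu$, so that $h_\l,h_\mu\ge0$.

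Let $\cC$ be the category of $K_-$--integrable $\widehat\k_-$--modules of finite length with factors $L(\l)$. Let $\cT$ be the category of tilting $\widehat\k_+$--modules at the \emph{opposite} shifted level $-\kappa$. Both are braided tensor categories. Their complexified Grothendieck rings are the representation rings $R_-$ and $R_+$ of $K_-$ and $K_+$, with $[\D(\l)]$ equal to the irreducible character $\chi_\l$. There is an anti-equivalence $F$ from $\cT$ to the projective modules at shifted level $\kappa$. We define the \emph{branching functor}
$$\Theta:\cT\to\cC,\qquad \Theta(T)=\Hom_{\widehat\k_+}(F(T),V).$$
It determines the $\widehat\k$--module $V$, since a module is determined by the maps from projectives into it. Let $\vt:R_+\to R_-$ be the induced linear map, and write $\vt(\chi_\mu)=\sum_\l r_{\l\mu}\chi_\l$.

\begin{theorem}\label{general}
(1) As a graded $\widehat\k_-\oplus\k_+$--module,
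\begin{equation}\label{dec}V\cong\bigoplus_\mu\Theta(T(\mu))\otimes L^+(\mu^*).\end{equation}
Consequently, for $g=(y,x)\in K_-\times K_+$,
\begin{gather}
[V:L(\l)\otimes L^+(\mu^*)]=\sum_{\nu,\eta}(T(\mu):\D(\nu))\;r_{\eta\nu}\;[\D(\eta):L(\l)],\label{mult}\\
\operatorname{tr}_V(q^{L_0}g)\prod_{j\ge1}{\det}_\k(1-q^jg)=\sum_{\l,\mu}r_{\l\mu}\,q^{h_\mu-h_\l}\chi_\l(y)\chi_{\mu^*}(x).\label{char}
\end{gather}
(2) The product of $V$ induces split monomorphisms $\Theta(T)\bt\Theta(T')\to\Theta(T\bt T')$ compatible with the braidings. They are all isomorphisms if and only if $\vt$ is a ring homomorphism.
\end{theorem}

The outer factors in \eqref{mult} do not depend on $V$. They are given by Kazhdan--Lusztig polynomials \cite{KT,S}. So the branching multiplicities are known as soon as $\vt$ is.

\subsection{The branching rules}
Let $M_{(N)}$ be the Weyl vertex algebra with $2N$ generators of weight $\frac12$. Its even part is $V_{-1/2}(sp(2N))$. For $N\geq3$, its charge zero part is the product of $V_{-1}(sl(N))$ and a Heisenberg vertex algebra \cite{AP3}. For odd $\ell$ we use an analogous extension $\widehat V_\ell$ of $V_{2-\ell}(so(2\ell))$, constructed in Subsection \ref{BBeven}; its charge is recorded by a variable $w$. It suffices to decompose these larger algebras.

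For a classical Lie algebra, consider the following polynomial, computed in the vector representation:
$$D(t)=\det(1+tx)\quad\text{for }gl,\ sl,\ so,\qquad D(t)=(1-t^2)\det(1+tx)\quad\text{for }sp.$$
Let $D_\pm(t)\in R_\pm[t]$ be the polynomials attached to $\k_\pm$. The ring $R_+$ is generated by the coefficients of $D_+$ and, for $so(m)$, the spin or half-spin characters. In Table 1 we require $d\ge1$ and $m\ge2$. In its last two rows, $n,m\ge3$ are odd and $n+m=2\ell$.

\begin{center}\small
\begin{tabular}{c|c|c|c|c|c|c}
&$V$&$\k_-$&$\k_+$&$d$&$Q(t)$&$\vt(\chi_{spin})$\\\hline
$(glsl)$&$M_{(nm)}$&$gl(n)$&$sl(m)$&$m-n$&$1+t^d/\det y$&\\
$(spso)$&$M_{(nm)}$&$sp(2n)$&$so(m)$&$m-2n-2$&$1-t^d$&$0$\\
$(sosp)$&$M_{(nm)}$&$so(m)$&$sp(2n)$&$2n+2-m$&$1-t^d$&\\
$(BB)_1$&$V_{2-\ell}(so(2\ell))$&$so(n)$&$so(m)$&$\frac{m-n}2$ odd&$(1-t^d)^2$&$0$\\
$(BB)_0$&$\widehat V_\ell$&$so(n)\oplus\C$&$so(m)$&$\frac{m-n}2$ even&$\prod_\pm(1+w^{\pm2}t^d)$&$(w+w^{-1})\chi_{spin}$
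\end{tabular}\\[3pt] Table 1
\end{center}

In Table 2, $[N]$ denotes the irreducible character of dimension $N$.
\begin{center}\small
\begin{tabular}{c|c|c|l}
$V$&$\k_-$&$\k_+$&$\vt$ on the fundamental characters\\\hline
$V_{-6}(E_8)$&$G_2$&$F_4$&$[26]\mapsto[7]+1,\quad[52]\mapsto[7],\quad[273]\mapsto[14]+[7],\quad[1274]\mapsto[14]$\\
$V_{-4}(E_7)$&$A_1$&$F_4$&$[26]\mapsto[3],\quad[52]\mapsto0,\quad[273]\mapsto0,\quad[1274]\mapsto-[5]$\\
$V_{-3}(E_6)$&$A_2$&$G_2$&$[7]\mapsto[8]-1,\quad[14]\mapsto[10]+[\overline{10}]-[8]+2$\\
$V_{-5/2}(F_4)$&$A_1$&$G_2$&$[7]\mapsto[5],\quad[14]\mapsto[7]$
\end{tabular}\\[3pt] Table 2
\end{center}

Our main result is the following.
\begin{theorem}\label{main}
In all cases of Tables 1 and 2, $\Theta$ is a braided tensor functor and $\vt$ is a ring homomorphism. In the classical cases, $\vt$ is given by
$$\vt(D_+(t))=Q(t)\,D_-(t)$$
and by the last column of Table 1. In the exceptional cases it is given by Table 2.
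\end{theorem}

For instance, in case $(spso)$ one evaluates characters of $SO(m)$ at the element with eigenvalues $y_i^{\pm1},1,\xi^d,\xi^{d-2},\dots,\xi^{-d}$, where $\xi=e^{-\pi i/d}$. This is the exponential of the correspondence of infinitesimal characters in classical Howe duality \cite{Pr}.

\subsection{Tilting modules and complete reducibility}
Theorem \ref{main} gives the composition factors of every summand in \eqref{dec}. In the following cases we also identify the summands up to isomorphism.

\begin{theorem}\label{structure}
(1) In case $(glsl)$, and for $\g=E_8,E_7,F_4$, the module $\Theta(T(\mu))$ is the tilting module of class $\vt[T(\mu)]$.

(2) For $m\ge5$ and $\k=sl(2)\times so(m)$, formula \eqref{dec} reads
$M_{(m)}\cong\bigoplus_{j\ge0}T(j\om_1)\otimes L^+(j\om_1)$.

(3) Let $(V,\k)$ be as in Table 1 or 2, with $\k_-$ non-abelian. Then $V$ is a completely reducible $\widehat\k$--module exactly for the entries of Table 1 with $d=1$, and for $sl(2)\times so(6)$ in $M_{(6)}$. If $d=1$ and we are not in case $(glsl)$, then
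$$V=\bigoplus_\l L(\l)\otimes L^+(\l),$$
where $\l$ runs over the partitions with at most $\operatorname{rank}\k_-$ parts.
\end{theorem}

Part (3) extends \cite[Theorem 9.2]{AKMPP} to every rank. It also confirms the complete reducibility of $M_{(5)}$ and $M_{(6)}$ predicted in \cite[Section 7]{AKMPP}.

\subsection{Methods and related work}
For semisimple decompositions, a tensor functor between the module categories of two commuting subalgebras is provided by the mirror equivalence of \cite{CKM,M1}; see \cite{CY} for tensor categories at non-admissible levels. We assume neither semisimplicity nor that the two factors are mutual commutants.

Our foundations are recent theorems of Huang \cite{H}, McRae--Negron \cite{MN} and McRae \cite{M2}. Induction to modules over $V$, and the use of the Hecke relation to control the induced vector representation, come from the integrable theory \cite{X,KO}. Lemma \ref{cable} is the Rosso--Jones formula \cite{RJ}. Generating series like \eqref{series} are familiar from Birman--Murakami--Wenzl algebras \cite{BB}. Tensor functors on tilting modules for quantum groups are studied in \cite{CEO}.

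For $V=M_{(nm)}$, the left side of \eqref{char} is essentially an affine superdenominator. In this case \eqref{char} should be regarded as a form of the identities of Kac--Wakimoto and Gorelik \cite{KW,G}, which we do not use.

\section{Setup}
\subsection{Weyl, tilting and projective modules}
Let $\s$ be a reductive Lie algebra with a non-critical level. We consider smooth $\widehat\s$--modules on which $\s[t]$ acts locally finitely, $t\s[t]$ locally nilpotently and $\s$ semisimply. Put $\widehat\s_{<0}=t^{-1}\s[t^{-1}]$ and $H(M)=M/\widehat\s_{<0}M$. We recall some standard facts \cite{KL,S}.

A finitely generated module has a Weyl flag if and only if it is free over $U(\widehat\s_{<0})$. Its class $[M]$ is then the character of $H(M)$. Ordering the Weyl factors by increasing lowest conformal weight gives a filtration preserved by all endomorphisms.

At negative shifted level, Weyl modules have finite length. The other composition factors $L(\eta)$ of $\D(\l)$, and the other Weyl factors $\D(\eta)$ of $T(\l)$, satisfy $\eta<\l$ in the dominance order and $h_\l-h_\eta\in\Z_{>0}$. We have $\D(\l)=T(\l)$ if and only if $\D(\l)$ is irreducible. This holds for minuscule $\l$ and for $\l=0$. If $M$ has a Weyl flag and $T$ is tilting, then $\Ext^1(M,T)=0$.

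At positive shifted level, $L^+(\mu)$ has a projective cover $P(\mu)$ with a finite Weyl flag. Moreover $(P(\mu):\D^+(\nu))=[\D^+(\nu):L^+(\mu)]$ and $P(0)=\D^+(0)$.

\subsection{Tensor products}
We use the following results.
\begin{itemize}
\item The $C_1$--cofinite modules of a vertex operator algebra form a braided monoidal category, whose right exact product $\bt$ represents intertwining operators \cite{H}. Our finitely generated $\widehat\s$--modules are $C_1$--cofinite.
\item This structure extends to unions of $C_1$--cofinite modules. A vertex algebra extension which is such a union is a commutative algebra object \cite{MN}.
\item Suppose that the vertex operator algebra is simple and self-contragredient, and that its $C_1$--cofinite modules are closed under contragredients. Then they form a rigid abelian ribbon category, with duals given by contragredients \cite{M2}. This applies at every negative shifted level.
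\end{itemize}
We denote the unit object by $\one$ and the braiding by $c$.

\begin{lemma}[cf.\ \cite{KL}]\label{flag}
If $M_1,M_2$ have Weyl flags, so does $M=M_1\bt M_2$, and $[M]=[M_1][M_2]$.
\end{lemma}
\begin{proof}
Let $N$ have a Weyl flag, with contragredient $N'$. Then $\Hom(M,N')$ is dual to the coinvariants of $M_1\otimes M_2\otimes N$ under $\s[t^{\pm1},(t-1)^{-1}]$. For three Weyl modules, this triple product is induced from the $\s$--module $H(M_1)\otimes H(M_2)\otimes H(N)$, hence is relatively projective. So, in general,
$$\dim\Hom(M,N')=\dim\bigl(H(M_1)\otimes H(M_2)\otimes H(N)\bigr)^{\s}.$$
Take $N$ induced from $U(\s[t])\otimes_{U(\s)}E$ modulo degrees $>j$, with $E$ irreducible. We find that the quotient of $M$ by the action of the elements of $U(\widehat\s_{<0})$ of degree $>j$ is as large as for the free module on $H(M_1)\otimes H(M_2)$. As $j$ is arbitrary, $M$ is free.
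\end{proof}

For two commuting affine algebras, the product of intertwining operators gives a map
$$(Y_1\otimes P_1)\bt(Y_2\otimes P_2)\to(Y_1\bt Y_2)\otimes(P_1\bt P_2),$$
compatible with associativity and braiding. It is surjective on $H$. By Lemma \ref{flag} it is bijective when the four modules have Weyl flags. By right exactness it remains so for arbitrary $Y_1,Y_2\in\cC$. We use this identification freely.

\subsection{Opposite levels}
Let $\mathcal D$ be the algebra of chiral differential operators on $K_+$ \cite{AG}. It is a conformal extension of two commuting copies of $\widehat\k_+$, at shifted levels $-\kappa$ and $\kappa$. For either action it is induced from $\mathcal O(K_+[[t]])$, and it is injective over $K_+[[t]]$. Its weight zero part is $\mathcal O(K_+)$.

It follows that $F=\Hom_{\widehat\k_+}(-,\mathcal D)$ is exact on modules with Weyl flags, and that $F(\D(\mu))=\D^+(\mu^*)$. The same holds with the two levels exchanged, and biduality can be checked on Weyl modules. So $F$ is an exact anti-equivalence between the modules with Weyl flags at the two levels. It takes $T(\mu)$ to $P(\mu^*)$. This is Arkhipov--Soergel duality \cite{S}.

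The next statement is due to McRae and Yang for $sl(2)$ at admissible levels \cite{MY}. We include a general proof for completeness.

\begin{prop}\label{duality}
The anti-equivalence $F$ is monoidal and takes the braiding to its inverse. In particular, the finitely generated projective modules form a rigid monoidal category.
\end{prop}
\begin{proof}
The product of $\mathcal D$ gives associative maps $\phi:F(M_1)\bt F(M_2)\to F(M_1\bt M_2)$. They invert the braiding because $\mathcal D$ is commutative. By induction on Weyl flags, it suffices to prove that $\phi$ is bijective for Weyl modules.

Project $\mathcal D$ to $\mathcal O(K_+)$ and evaluate at the identity. This functional kills the images of the negative modes of both actions. So it pairs $H(M_1\bt M_2)$ with $H(F(M_1\bt M_2))$. Pull this pairing back by $\phi$ and evaluate it on products of top components. We get the product of two matrix coefficients at the identity, which is the natural perfect pairing of $H(M_1)\otimes H(M_2)$ with its dual. By Lemma \ref{flag}, $H(\phi)$ is therefore bijective and the source and target of $\phi$ are free. Hence $\phi$ is bijective.

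Finally, $\cT$ is closed under duals, and therefore under $\bt$ by Lemma \ref{flag}.
\end{proof}

\section{The branching functor of a conformal embedding}
In this section $V$ is as in Subsection \ref{hyp}.

\begin{proof}[Proof of Theorem \ref{general}(1)]
Write $L_0=L_0^-+L_0^+$. A Weyl flag of $F(T)$ gives a finite filtration of $\Theta(T)$. Each quotient embeds in the space of $\widehat\k_+$--singular vectors of some weight $\nu^*$, and there $L_0^-=L_0-h_\nu$. So the part of $\Theta(T)$ where $L_0^-\le0$ is finite-dimensional. Every $L(\l)$ contributes to this part, hence $\Theta(T)\in\cC$. For $T=\one$ this part is $V_0$, so
\begin{equation}\label{unit}\Theta(\one)=\one.\end{equation}

The multiplicity space of a $\k_+$--type in a generalized eigenspace of $L_0^+$ is an exact functor. It is represented by a finitely generated projective module. The number of copies of $P(\mu^*)$ in that module is the dimension of the value of the functor on $L^+(\mu^*)$. Applying this to $V$ gives \eqref{dec}, hence \eqref{mult}.

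By reciprocity,
$$\operatorname{ch}V=\sum_{\l,\mu} r_{\l\mu}\operatorname{ch}\D(\l)\operatorname{ch}\D^+(\mu^*),$$
where we keep track of $L_0^-$ and $L_0^+$ separately. After multiplication by the two denominators, only finitely many terms have a given total degree. We may thus identify the two grading variables, and we obtain \eqref{char}.
\end{proof}

Regard $V$ as a commutative algebra among the modules for the universal affine vertex algebra of $\k$. Let $\cM$ be the category of direct summands of free $V$--modules on finite sums of objects $Y\otimes P$, with $Y\in\cC$ and $P$ finitely generated projective. It is a rigid monoidal category with
$$\Hom_\cM(Z,Z')=\Hom_{\widehat\k}(Z'^*\bt Z,V).$$
These spaces are finite-dimensional. By \eqref{unit}, $\cC$ is a full monoidal subcategory of $\cM$. We map $\cT$ monoidally to $\cM$ by $T\mapsto F(T)^*$, and denote the image again by $T$. Then
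$$\Hom_\cM(Y,T)=\Hom_\cC(Y,\Theta(T))\qquad(Y\in\cC).$$
So the inclusion $\cC\subset\cM$ has a right adjoint $\Gamma$ with $\Gamma(T)=\Theta(T)$. By rigidity, $\Gamma$ commutes with tensoring by objects of $\cC$.

The braiding of free modules is natural in \emph{one} of its arguments with respect to all morphisms of $\cM$, and its reverse is natural in the other \cite{KO}. We fix conventions so that the braiding of $\cT$ satisfies
\begin{equation}\label{half}c\,(1\bt f)=(f\bt1)\,c\qquad\text{for all morphisms $f$ of $\cM$ between objects of $\cT$}.\end{equation}
Modules for the two factors of $\k$ have trivial double braiding. Hence morphisms $g:Y\to T$ and $g':Y'\to T'$ can be moved through a crossing one after the other, which reverses the crossing. As $F$ also reverses crossings,
\begin{equation}\label{braided}c_{T,T'}(g\bt g')=(g'\bt g)\,c_{Y,Y'}.\end{equation}

\begin{prop}\label{split}
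In $\cM$ we have $T\cong\Theta(T)\oplus N(T)$, where $N(T)$ has no non-zero morphisms to or from objects of $\cC$.
\end{prop}
\begin{proof}
We first show that for every non-zero $g:Y\to T$ there is $g':T\to Y'$, with $Y'\in\cC$, such that $g'g\ne0$.

View $g$ as a map $Y\otimes P\to V$, where $P=F(T)$. Since $V$ is simple, the products of elements of the image of $g$ with elements of $V$ span $V$. Since $\dim V_0=1$, there is a single map $g_1:Y_1\otimes P_1\to V$ such that the image of the product
$$(Y\bt Y_1)\otimes(P\bt P_1)\to V$$
contains the vacuum. The module $\one=\D^+(0)$ is projective, so this product stays non-zero after composition with some map $\one\to P\bt P_1$. By rigidity, that map is $(1\bt\varphi)\coev$ for some $\varphi:P^*\to P_1$. Now $g_1\varphi:Y_1\otimes P^*\to V$ is a morphism $g':T\to Y_1^*$ of $\cM$, and the non-zero composite just found corresponds to $g'g$.

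Let $\iota:\Theta(T)\to T$ be the universal map from $\cC$. By duality there is a universal map $\pi:T\to\Theta(T^*)^*$ to $\cC$. The claim shows that $\pi\iota$ has zero kernel in $\cC$. Applying it to $T^*$ and dualizing shows that $\pi\iota$ has zero cokernel. So $\pi\iota$ is invertible, and the complement of $\Theta(T)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2)]
By Proposition \ref{split},
\begin{equation}\label{defect}\Theta(T\bt T')=\bigl(\Theta(T)\bt\Theta(T')\bigr)\oplus\Gamma\bigl(N(T)\bt N(T')\bigr).\end{equation}
Compatibility with the braidings is \eqref{braided}. We have $N(T^*)=N(T)^*$. If $N\ne0$, then $\Gamma(N\bt N^*)\ne0$, because of the coevaluation. So $\vt$ is multiplicative if and only if all $N(T)$ vanish.
\end{proof}

Since $R_-$ is a domain, the same observation shows that
\begin{equation}\label{domain}Y\bt N\ne0\quad\text{whenever }0\ne Y\in\cC,\ 0\ne N\in\cM.\end{equation}

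Call $T$ \emph{good} if $N(T)=0$. Good objects are closed under products, summands and duals. Their classes span a subring $R_0\subset R_+$, and
\begin{equation}\label{R0}\vt(ab)=\vt(a)\vt(b)\qquad(a\in R_0,\ b\in R_+).\end{equation}

\section{Traces of cyclic braids}
Let $f$ be an endomorphism of an object of $\cC$, $\cT$ or $\cM$. Put $[f]=\sum_aa[Z_a]$, where $Z_a$ is the generalized eigenspace for the eigenvalue $a$. For $\cM$ this class lies in the complexified split Grothendieck ring $K(\cM)$. The class $[f]$ records the traces of $f$ on the multiplicity spaces of indecomposable objects. So it is linear, cyclic and multiplicative, and it is preserved by linear functors.

Define $\theta^a\chi_\l=e^{-2\pi iah_\l}\chi_\l$. Let $\psi^j$ be the Adams operation, and put $\Psi_j=\theta^{1/j}\psi^j\theta^{-1}$.

\begin{lemma}\label{cable}
Let $M$ have finite length at negative shifted level, and let $\sigma_j=c_1\cdots c_{j-1}$ act on $M^{\bt j}$. Then $[\sigma_j]=\Psi_j[M]$.
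\end{lemma}
\begin{proof}
A submodule of $M$ induces a filtration of $M^{\bt j}$. On the graded object, $\sigma_j$ permutes the mixed terms without fixing any. So both sides are additive in $M$, and we may take $M=\D(\l)$.

Inserting top vectors at points $z=(z_1,\dots,z_j)$ gives a map $\Phi(z):H(M)^{\otimes j}\to H(M^{\bt j})$. It is surjective, hence bijective by Lemma \ref{flag}. Braids act by analytic continuation and permutation, and
$$\Phi(az)=a^{L_0+jh_\l}\Phi(z).$$
When the $z_i$ are the $j$-th roots of unity, a conjugate of $\sigma_j$ is the rotation through $2\pi/j$. It therefore acts on the $\nu$--isotypic part as $e^{2\pi i(h_\l-h_\nu/j)}$ times the cyclic permutation. The class of that permutation is $\psi^j\chi_\l$.
\end{proof}

In particular, $c$ acts on a Weyl factor $\D(\nu)$ of $\D(\l)\bt\D(\l)$ by
\begin{equation}\label{eig}\pm e^{\pi i(2h_\l-h_\nu)},\end{equation}
according as $\nu$ occurs in the symmetric or the exterior square. By Lemma \ref{cable} and \eqref{braided},
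\begin{equation}\label{comm}\Psi_j(R_0)\subset R_0,\qquad\vt\Psi_j=\Psi_j\vt\ \text{ on }R_0.\end{equation}
Also $\theta(R_0)=R_0$, since the class of an indecomposable module is an eigenvector of $\theta$. If $V$ is $\Z$--graded, then $\vt\theta=\theta\vt$ on all of $R_+$, by \eqref{char}.

Write $h_\l=(\l,\l+2\rho)/2d$, and put $\xi=e^{-\pi i/d}$ and $\theta_\l=e^{-2\pi ih_\l}$. Let $\delta$ be the Weyl denominator. The Weyl character formula gives
\begin{equation}\label{explicit}
\theta_\l\Psi_j\chi_\l=\sum_\nu b_\nu(x)\bigl(\xi^{(\nu,\nu)}x^\nu\bigr)^j,\qquad b_\nu(x)=\frac{\delta(\xi^{2\nu}x)}{\delta(x)},
\end{equation}
where $\nu$ runs over the weights of $\chi_\l$, with multiplicity.

\begin{lemma}\label{dim}
For a simple Lie algebra, the categorical dimension of $\D(\l)$ is $\chi_\l(\xi^{2\rho})$.
\end{lemma}
\begin{proof}
Let $u_j$ be the right side of \eqref{explicit}. The closure of $\sigma_j$ is a framed unknot, so $\dim u_j=\theta_\l^j\dim\D(\l)$ for $j\ge1$. The $u_j$, $j\ge0$, satisfy a linear recurrence over the representation ring whose extreme coefficients are non-zero scalars. So the equality also holds for $j=0$, and $u_0=\chi_\l(\xi^{2\rho})$.
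\end{proof}

\section{Branching rules for $\g$ of classical type}
We use the standard form $\sum\l_i\l_i'$ on weights. In case $(glsl)$ we subtract $|\l||\l'|/m$ from it, for both factors, where $|\l|=\sum\l_i$. With these conventions $h_\l=(\l,\l+2\rho)/2d$ for both classical factors, with $d$ as in Table 1. Put $\zeta=e^{\pi i/dm}$ in case $(glsl)$, and $\zeta=1$ otherwise. Let $\chi$ denote the character of the vector representation. Set
$$X=T(\om_1),\qquad A=\Theta(X),\qquad N=N(X).$$

\subsection{The vertex algebra $\widehat V_\ell$}\label{BBeven}
Let $\ell$ be odd, and let $I$ be the maximal ideal of $V^{2-\ell}(so(2\ell))$. By \cite{Pe}, the highest weight of an irreducible ordinary $V_{2-\ell}(so(2\ell))$--module is a multiple of $\om_{\ell-1}$ or of $\om_\ell$.

The module $P=\D^+(\om_\ell)$ is projective. By Proposition \ref{duality} and Lemma \ref{dim} it is rigid, of dimension $\prod_{j=1}^{\ell-1}2\cos(\pi j/\ell)\ne0$. So $\one$ is a summand of $P\bt P^*$. The other Weyl factors have top components $\bigwedge^{2j}\C^{2\ell}$ with $0<2j<\ell$, and these weights are not allowed. Hence $J=P/IP$ is an invertible $V_{2-\ell}(so(2\ell))$--module.

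Its powers are irreducible. The list of allowed weights forces $J^i=L^+(i\om_\ell)$ and $J^{-i}=L^+(i\om_{\ell-1})$ for $i\ge0$, in agreement with the fusion rules of \cite{AP3}. The lowest conformal weight of $J^i$ is $i^2/8+|i|(\ell-1)/4$, and the self-braiding of $J$ is $e^{\pi\sqrt{-1}/4}$.

Let $\mathcal F_i$ be the Fock modules, of lowest weight $-i^2/8$, for a rank one Heisenberg algebra. Then $J\otimes\mathcal F_1$ has trivial self-braiding. We define $\widehat V_\ell$ as the simple current extension \cite{CKL}
$$\widehat V_\ell=\bigoplus_{i\in\Z}J^i\otimes\mathcal F_i.$$
It satisfies the assumptions of Subsection \ref{hyp} with $K_-=Spin(n)\times GL(1)$. We put $w=[\mathcal F_1]$.

\subsection{The vector representation}
We need two facts about $so(r)$. The first is classical invariant theory.

\smallskip\noindent(a) \emph{Let $r$ be odd. An invariant tensor of odd rank has rank at least $r$. A copy of the vector representation in tensors of even rank has rank at least $r-1$. In case of equality the tensors are totally antisymmetric.}

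\smallskip\noindent(b) \emph{The Pfaffians of size $2p+2$ in the currents of $V^{-2p}(so(r))$ vanish in $M_{(pr)}$, and hence in $V_{-2p}(so(r))$.} Indeed, currents with disjoint indices involve commuting fields, and the matrix of currents has rank at most $2p$.

\begin{lemma}\label{spin}
In cases $(spso)$ and $(BB)_1$, write the level of $\k_+$ as $-2p$. If $\mu_{p+1}\ne0$, then $T(\mu)=0$ in $\cM$. This applies to every spinorial weight $\mu$.
\end{lemma}
\begin{proof}
Let $\one/I$ be the image of the vacuum module of $\widehat\k_+$ in $V$. By (b), $I$ contains the Pfaffians of size $2p+2$. The zero mode of the Pfaffian of $so(2p+2)\subset so(m)$ acts on a highest weight vector by a non-zero multiple of $\prod_{i\le p+1}(\mu_i+p+1-i)$. This product is non-zero. So $(\one/I)\bt P(\mu)=P(\mu)/IP(\mu)=0$, and therefore $V\bt P(\mu)=0$.
\end{proof}

\begin{lemma}\label{vector}
The module $\D(\om_1)$ is irreducible, except for $so(r)$ with $r$ odd and $d=1$. In that case $[L(\om_1)]=\chi-1$ and $[T(\om_1)]=\chi+1$.
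\end{lemma}
\begin{proof}
Only $so(r)$ with $r$ odd needs an argument. The only other possible composition factor is $L(0)$, at depth $(r-1)/2d$. By (a) it does not occur if $d>1$, and it occurs at most once if $d=1$.

Let $d=1$. By (b), the Pfaffians of size $r-1$ generate a proper ideal of $\D^+(0)$, and their weight is $h_{\om_1}$. By (a) they span the only vector representation of that weight. So $(T(\om_1):\D(0))=[\D^+(0):L^+(\om_1)]=1$. In particular $\D(\om_1)$ is reducible.
\end{proof}

For $so(2)$ we read $\D(\om_1)=L(\om_1)$ as the sum of two Fock modules.

\begin{lemma}\label{A}
In case $(glsl)$, $[A]=\chi$ if $d>1$, and $[A]=\chi+(\det y)^{-1}$ if $d=1$. In the other cases $[A]=[L(\om_1)]+n_0$ for an integer $n_0\ge0$, and $n_0=0$ if $d=1$.
\end{lemma}
\begin{proof}
A factor $L(\l)$ of $A$ requires the $\k$--type $(\l,\om_1^*)$ to occur in $V_E$, where $E=h_{\om_1}-h_\l$. The generators of $V$ give $\l=\om_1$ exactly once.

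In case $(glsl)$ we have $|\l|\equiv1\bmod m$. If $|\l|=1$ and $\l\ne\om_1$, then $E<\frac12$, which is impossible. If $|\l|\ne1$, then $\frac{m-1}2\le E<\frac m{2d}$. This forces $d=1$, $|\l|=-n$ and $E=n/2$. The corresponding vectors are the $n\times n$ minors in the generators. They are singular and give $(\det y)^{-1}$ once.

In case $(BB)_0$, the modules $J^i$ with $i\ne0$ do not contribute. For odd $i$ their types are spinorial, and for even $i$ their weights are at least $\ell/2>h_{\om_1}$. Thus, outside case $(glsl)$, any $\l\ne0,\om_1$ has $h_\l>h_{\om_1}$ and would occur below the generators.

Finally let $d=1$, and apply (a) to a vector of type $(0,\om_1)$ and weight $h_{\om_1}$. In cases $(spso)$ and $(sosp)$ it would lie in $\bigwedge^{2n+2}\C^{2n}\otimes\bigwedge^{2n+2}\C^m$ or in $\bigwedge^{2n+1}\C^{2n}\otimes\bigwedge^{2n+1}\C^m$, respectively. Both spaces are zero. In case $(BB)_1$ we have $\ell=n+1=m-1$, and the weight is $\ell/2$. The vector is a sum of a tensor antisymmetric in $n$ indices from $\C^n$, with one further index, and a tensor antisymmetric in $m-1$ indices from $\C^m$. Both are Pfaffians of size $\ell$, which vanish by (b).
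\end{proof}

\subsection{The case $d\ge2$}
Here $X=\D(\om_1)$ and $z=\xi-\xi^{-1}\ne0$.

\begin{lemma}\label{Xgood}The module $X$ is good.\end{lemma}
\begin{proof}
By \eqref{eig}, $c$ has eigenvalues $\zeta\xi$ and $-\zeta\xi^{-1}$ on the non-trivial Weyl factors of $X\bt X$. So $\zeta^{-1}c-\zeta c^{-1}-z$ factors through $\one$.

Let $e$ and $f$ be the projections of $X$ onto $A$ and $N$, and multiply this operator on both sides by $e\bt f$. The result is zero, since $\Hom_\cM(\one,A\bt N)=\Hom_\cM(A^*,N)=0$. The terms containing $c^{\pm1}$ vanish by \eqref{half}, since $ef=fe=0$. Hence $z\,(e\bt f)=0$, and $N=0$ by \eqref{domain}.
\end{proof}

In general the summands of tensor powers of $X$ do not exhaust $\cT$. We will show that they nevertheless determine $\vt$.

Put $G(t)=D(-\xi^{-1}t)/D(-\xi t)$. Let $\varepsilon=1$ for $so$ and $\varepsilon=-1$ for $sp$. Then
\begin{equation}\label{series}
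1+z\sum_{j\ge1}\zeta^{1-j}\Psi_j\chi\;t^j=
\begin{cases}G(t)&\text{for }gl,\ sl,\\[3pt]
\dfrac{(1-\xi^2t^2)G(t)+\varepsilon z\,\xi^{1-\deg D}\,t^2}{1-t^2}&\text{for }so,\ sp.\end{cases}
\end{equation}
To see this, let $x_i$ be the eigenvalues in the vector representation. For a non-zero weight, the coefficient in \eqref{explicit} is
$$b_i=\prod_{j\ne i}\frac{\xi x_i-\xi^{-1}x_j}{x_i-x_j}.$$
Here the factor with $x_j=x_i^{-1}$ is omitted for $so$, and is replaced by $(\xi^2x_i^2-\xi^{-2})/(x_i^2-1)$ for $sp$. A zero weight has coefficient $1$. Both sides of \eqref{series} are thus rational functions of $t$, bounded at infinity and equal to $1$ at $0$. Their residues agree at $t=(\xi x_i)^{-1}$ and at $t=\pm1$, so they are equal.

Let $\mathbb F$ be the fraction field of $R_-$. Let $S$ be the quotient of $\mathbb F\otimes R_+$ by the ideal generated by the elements $a-\vt(a)$, $a\in R_0$. By \eqref{R0}, $\vt$ extends to an $\mathbb F$--linear form on $S$ with $\vt(1)=1$. It is enough to prove that the relations of Theorem \ref{main} hold in $S$. Indeed, then $S=\mathbb F$, so $\vt$ is a ring homomorphism and Theorem \ref{general}(2) applies.

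Apply \eqref{comm} to $[X]$, and compare \eqref{series} for the two factors. In case $(glsl)$ we get $G_+=G_-$ in $S[[t]]$. In the other cases the constants $\varepsilon\xi^{1-\deg D}$ agree, because $\xi^d=-1$. We get
$$\frac{1-\xi^2t^2}{1-t^2}\,(G_+-G_-)=\frac{z\,n_0\,t}{1-t}.$$
The leading coefficients of $D_\pm$ are invertible, so we may evaluate at $t=\infty$. There $G_\pm=\xi^{-2\deg D_\pm}$, and these two values are equal. Hence $n_0=0$, and again $G_+=G_-$. Equivalently,
$$D_+(t)D_-(\xi^2t)=D_+(\xi^2t)D_-(t).$$

Leave aside case $(spso)$ with $d=2$ for the moment. Then $D_-(t)$ and $D_-(\xi^2t)$ are coprime in $\mathbb F[t]$. So $D_+=QD_-$ in $S[t]$, where $Q$ is a polynomial in $t^d$ with constant term $1$. In the first three rows of Table 1, $Q$ has degree $d$. Comparing leading coefficients gives the stated value.

In case $(spso)$ with $d=2$ we first cancel the factor $1-t^2$ of $D_-$. In this case, and in the two cases $(BB)$, the same argument gives
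\begin{equation}\label{gamma}D_+(t)=(1+\gamma t^d+t^{2d})\det(1+ty)\qquad\text{for some }\gamma\in S.\end{equation}
In cases $(spso)$ and $(BB)_1$ the spin characters vanish in $S$, by Lemma \ref{spin}. Since $D_+(1)$ is a multiple of the square of the full spin character, $\gamma=-2$. This proves Theorem \ref{main} for $d\ge2$, except in case $(BB)_0$.

\begin{lemma}\label{gammaval}In case $(BB)_0$ we have $\vt(\gamma)=w^2+w^{-2}$.\end{lemma}
\begin{proof}
Let $e_d$ be the character of $\bigwedge^d\C^n$. By \eqref{gamma}, $\vt(\chi_{\om_d})=e_d+\vt(\gamma)$. We have $h_{\om_d}=\ell/2$, which is also the lowest weight of $J^{\pm2}$. By \eqref{char}, the terms of non-zero charge therefore come from the top components of $J^{\pm2}$. These are the two halves of $\bigwedge^\ell\C^{2\ell}$, and each contains the type $(0,\om_d)$ once. So $\vt(\gamma)=w^2+w^{-2}+a$, with $a$ a virtual character of $SO(n)$.

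For either orthogonal factor, put $u=\psi^d\chi-1$. Shifting a non-spinorial weight $\l$ by $\pm d\epsilon_i$ changes $h_\l$ by an element of $\frac12+\Z$, since $d$ is even. So multiplication by $u$ anticommutes with $\theta$. Newton's identities and \eqref{gamma} give $u_+=u_--d\gamma$ in $S$. Multiply by $1$ and by $\chi$, apply $\vt$, and take the part of charge zero, which commutes with $\theta$. We obtain
$$\theta a=-a,\qquad\theta(a\chi)=-\theta_{\om_1}a\chi.$$

Suppose $a\ne0$, and let $\l$ be its lexicographically highest weight. The first equation gives $\l\ne0$, and the two together give $\l_1\in d\Z$. Hence $\l_1\ge d\ge2$, so $r_{\l,\om_d}\ne0$ and $h_\l\ge h_{d\epsilon_1}=\ell/2-1$. This is a term of degree at most one in the identity \eqref{char} for $V_{2-\ell}(so(2\ell))$. But the only such terms have types $(0,0)$ and $(\om_1,\om_1)$. So $a=0$.
\end{proof}

Let $T$ be the spin Weyl module, which is tilting and self-dual. Since $D_\pm(1)=2\chi_{spin}^2$, Lemma \ref{gammaval} gives
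$$[\Theta(T\bt T)]=\bigl((w+w^{-1})\chi_{spin}\bigr)^2.$$
The top components of $J^{\pm1}$ show that $\Theta(T)$ has composition factors of classes $w^{\pm1}\chi_{spin}$. By \eqref{defect} it has no others, and $\Gamma(N(T)\bt N(T))=0$. So $T$ is good, and $\vt[T]=(w+w^{-1})\chi_{spin}$. Setting $t=1$ in \eqref{gamma} now gives $\gamma=w^2+w^{-2}$ in $S$. This settles case $(BB)_0$.

\subsection{The case $d=1$}\label{d1}
Here $\xi=-1$, and the proof of Lemma \ref{Xgood} fails. We use exterior powers instead.

\begin{lemma}The operator $s=-\zeta^{-1}c$ is an involution of $X\bt X$ in $\cM$.\end{lemma}
\begin{proof}
In case $(glsl)$ this follows from \eqref{eig}. In the other cases put $\D=\D(\om_1)$. By \eqref{eig}, the restriction of $c^2-1$ to $\D\bt\D$ factors through $\one$.

If $X\ne\D$, then $\D$ is the kernel of a surjection $\pi:X\to\one$. This map vanishes in $\cM$, because $n_0=0$. The map $\D\bt\D\to\one$ extends to $X\bt X$. Moreover $(X\bt X)/(\D\bt\D)$ embeds in $X\oplus X$ through $(1\bt\pi,\pi\bt1)$, with cokernel $\one$. Since $\Ext^1(\one,X\bt X)=0$, an endomorphism that kills $\D\bt\D$ factors through $(1\bt\pi,\pi\bt1)$, and so vanishes in $\cM$. Also, all endomorphisms of $X$ in $\cT$ become scalars in $\cM$.

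Whether or not $X=\D$, we conclude that $c-c^{-1}=a\coev\circ\ev$ in $\cM$, for a scalar $a$. Rotating this relation by a quarter turn gives $c^{-1}-c=a$. The identity of $A\bt A$ does not factor through $\one$, so $a=0$.
\end{proof}

Thus $s$ defines actions of the symmetric groups on the powers of $X$. By \eqref{half}, $s$ is now natural in both arguments. Hence $\bigwedge^jA\bt N$ is a summand of $\bigwedge^{j+1}X$.

Let $p_j$ be the $j$-th power sum over the non-zero weights of the vector representation, and let $E(t)=\prod(1+tx_i)$ over the same weights. Formula \eqref{explicit} gives $\zeta^{1-j}\Psi_j\chi=(-1)^{j-1}p_j$, plus $1$ if there is a zero weight. In case $(glsl)$ we also have $\Psi_j(\det y)^{-1}=(-\zeta)^{j-1}(\det y)^{-j}$. Lemmas \ref{cable}, \ref{vector} and \ref{A}, with Newton's identities, give
\begin{align*}
\sum_j\Bigl[{\textstyle\bigwedge^j}X\Bigr]t^j&=\begin{cases}E_+(t)/(1-t)^2&\text{if }\k_+=so(m),\\E_+(t)&\text{otherwise,}\end{cases}\\
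\sum_j\Bigl[{\textstyle\bigwedge^j}A\Bigr]t^j&=\begin{cases}E_-(t)(1+t/\det y)&\text{in case }(glsl),\\E_-(t)&\text{otherwise.}\end{cases}
\end{align*}

For $\k_+=so(m)$, the polynomial $E_+$ is palindromic of even degree, and $E_+(1)=\chi_{spin}^2$ vanishes in $K(\cM)$ by Lemma \ref{spin}. So $(1-t)^2$ divides $E_+$ in $K(\cM)[t]$.

Let $r$ be the degree of the second series. In every case the first series is now a polynomial of degree at most $r$. So $\bigwedge^{r+1}X=0$, while $\bigwedge^rA\ne0$. By \eqref{domain}, $N=0$.

By \eqref{comm}, $R_0$ contains all the $p_j$. By Lemma \ref{spin} it contains the spin character. So $R_0=R_+$. Finally, $\vt$ takes the first series to the second, which is the formula of Table 1 for $d=1$. Theorem \ref{main} is proved in the classical cases.\qed

\section{Branching rules for $\g$ of exceptional type}
We label representations by their dimensions, and write $\g=\k\oplus\p$. We use the following data, taken from \cite[Section 5]{AKMPP} and \cite{MP}.
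\begin{center}\small
\begin{tabular}{c|c|c|c|c}
$\g$&$E_8$&$E_7$&$E_6$&$F_4$\\\hline
shifted levels of $\k_-,\k_+$&$-2,\ 3$&$-10,\ 5$&$-3,\ 1$&$-18,\ 3/2$\\
$\p$&$(7,26)$&$(3,26)$&$(8,7)$&$(5,7)$
\end{tabular}
\end{center}
For $G_2$ we have $S^2(7)=1+27$ and $\bigwedge^2(7)=7+14$. The Casimir values on $7,14,27$ are $4,8,\frac{28}3$. For $F_4$,
\begin{gather*}
S^2(26)=1+26+324,\qquad{\textstyle\bigwedge^2}(26)=52+273,\qquad{\textstyle\bigwedge^3}(26)=273+1053+1274,\\
52\otimes52=1+52+324+1053'+1274.
\end{gather*}
The Casimir values on $26,52,273,324,1274,1053'$ are $12,18,24,26,36,40$.

Let $X$ be $\D(26)$ or $\D(7)$. Its conformal weight is either non-integral or equal to $-2$, and its top component does not occur in $S^2\k_+\oplus\k_+$. So the corresponding irreducible module is not a factor of $\D^+(0)$, and $X$ is tilting. Put $A=\Theta(X)$ and $N=N(X)$. As in Lemma \ref{A}, $A$ has one composition factor coming from $\p$. Any other factor is $L(0)$, and this can only happen for $E_6$ and $E_8$.

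For $E_8$, the type $(1,26)$ occurs once in $S^2\g=1+3875+27000$, and it does not occur in $3875$ \cite{MP}. The component $27000$ survives in $V$, since the level is not integrable. So $(1,26)$ occurs once in $V_2$. It is singular, because $\k\otimes(1,26)$ has no constituent in common with $V_1$. The Weyl modules $\D(7)$ and $\D(0)$ of $\widehat G_2$ are irreducible here, as $14\otimes7$ has no invariants. Hence
$$A=\D(7)\oplus\one\qquad\text{for }\g=E_8.$$

\begin{prop}The module $X$ is good.\end{prop}
\begin{proof}
Let $X'\subset X\bt X$ be the generalized eigenspace of $c$ for its eigenvalue on $\coev$. The projection $f$ onto $N$ is its own transpose, since duality preserves the splitting of Proposition \ref{split}. By \eqref{half}, $(1\bt f)\coev$ is then an eigenvector of $c$ with the same eigenvalue as $\coev$. So it lies in $\Hom_\cM(\one,X')$.

For $\g\ne E_8$, formula \eqref{eig} shows that $X'=\one$. Then $f$ is a scalar, and $f=0$ because $A\ne0$.

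For $E_8$, the Weyl factors of $X'$ are $1,26,52$, with $h=0,2,3$. We make two observations.

First, $\dim\Hom_\cM(\one,X')\le3$. Indeed, this dimension is at most the number of $\widehat\k$--singular vectors of types $(1,1)$, $(1,26)$, $(1,52)$, and the first two types occur once. The invariant form of $V$ makes singular vectors dual to $V/\widehat\k_{<0}V$. In weight three this space is a quotient of $S^3\p\oplus(\p\otimes\p)\oplus\p$. The $G_2$--invariants of the latter are $\bigwedge^3(26)\oplus(26\otimes26)$, which contains $52$ once.

Second, $\Theta(X')$ is semisimple. Indeed, a factor $L(\l)$ with $h_\l\ge2$ would give a type $(\l,\nu)$, with $\nu\in\{1,26,52\}$, in conformal weight $h_\nu-h_\l\leq1$. No such type occurs in that weight. So all factors are $\D(0)$ or $\D(7)$, and these are tilting. Consequently the composition pairing between $\Hom_\cM(\one,X')$ and $\Hom_\cM(X',\one)$ is perfect.

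Suppose $N\ne0$. The projections $e_1,e_2,e_3$ onto $\one,\D(7),N$ are their own transposes. By the first observation, the maps $(1\bt e_i)\coev$ and $\ev(1\bt e_i)$ form bases of the two spaces. The pairing is diagonal in these bases. By Lemma \ref{dim}, $\dim X=3$ and $\dim\D(7)=2$. So the diagonal entries are $1$, $2$ and $3-1-2=0$. This contradicts the second observation.
\end{proof}

For $E_6$ we have $[A]=[8]+n_0$ with $n_0\in\Z$. Lemma \ref{dim} gives $\dim X=-2$ and $\dim\D(8)=-1$. Since $\dim X=\dim A$, we get $n_0=-1$. So $\vt[X]$ is as in Table 2 in all four cases.

Let $R_X\subset R_0$ be the span of the classes of the summands of tensor powers of $X$. It is a subring stable under $\theta$ and $\Psi_2$. On it, $\vt$ is multiplicative and commutes with both operators. We now decompose squares into eigenvectors of $\theta$.

\smallskip\noindent\emph{Case $F_4$.} The four constituents of $[7]^2$ have distinct eigenvalues. Comparing with $[5]^2=1+[3]+[5]+[7]+[9]$ gives $[14]\mapsto[7]$.

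\smallskip\noindent\emph{Case $E_6$.} The eigenvalue separates $[27]$ from the rest of $[7]^2$, and $([8]-1)^2=[27]+[10]+[\overline{10}]+2$. So $[27]\mapsto[27]$ and $[14]\mapsto[10]+[\overline{10}]-[8]+2$.

\smallskip\noindent\emph{Case $E_7$.} The five constituents of $[26]^2$ have distinct eigenvalues. Comparing with $[3]^2=1+[3]+[5]$ gives $[52]\mapsto0$, $[273]\mapsto0$ and $[324]\mapsto[5]$. The sum $[324]+[1274]$ is an eigencomponent of $[52]^2$, so it maps to $0$.

\smallskip\noindent\emph{Case $E_8$.} The eigenvalue separates $[324]$, which maps to $[27]$. The $\theta$--invariant parts of $[26]^2$ and $\Psi_2[26]$ give
$$\vt(1+[26]+[52]+[273])=2+3[7]+[14],\qquad\vt(1+[26]+[52]-[273])=2+[7]-[14].$$
So $[52]\mapsto[7]$ and $[273]\mapsto[14]+[7]$. The invariant part $1+[52]+[1274]$ of $[52]^2$ maps to $1+[7]+[14]$, so $[1274]\mapsto[14]$.

\smallskip
In each case all fundamental characters lie in $R_X$. Hence $R_X=R_0=R_+$, and the proof of Theorem \ref{main} is complete.\qed

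\section{Complete reducibility and examples}
\begin{lemma}\label{full}
Assume that every $T(\mu)$ not killed by $\Theta$ is a summand of a tensor power of $X$, and that $\Theta$ is full on these powers. Then the non-zero $\Theta(T(\mu))$ are indecomposable and pairwise non-isomorphic. If they are irreducible, then \eqref{dec} holds as $\widehat\k$--modules.
\end{lemma}
\begin{proof}
The first statement holds because indecomposable modules have local endomorphism rings. If the images are irreducible, fullness shows that $\Theta$ kills every non-invertible map between indecomposables. Then every map $P(\mu)\to V$ kills the radical of $P(\mu)$. So $V$ is semisimple over $\widehat\k_+$, and \eqref{dec} is its isotypic decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(1) For $E_8,E_7,F_4$, the module $A$ is tilting and $R_X=R_+$, which proves the claim. In case $(glsl)$, the class of $\Theta(T(\om_i))$ is a sum of minuscule or one-dimensional characters, so this module is tilting. Every $T(\mu)$ is a summand of a product of the $T(\om_i)$.

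(2) By Lemma \ref{spin}, only the weights $\mu=j\om_1$ contribute, and $T(j\om_1)$ is a summand of $X^{\bt j}$. Here $A=\D(\om_1)$. The morphisms between its tensor powers are generated by evaluation and coevaluation, as for quantum $sl(2)$ \cite{KL}. By Lemma \ref{full}, $\Theta(T(j\om_1))$ is an indecomposable tilting module. Its highest weight is $j\om_1$.

(3) Exclude first the entries of Table 1 with $d=1$. Then some $\Theta(T)$ has a summand which is an irreducible Weyl module with faithful top component. It is a summand of $A$, except for $E_6$, where we take $\D(27)\subset A\bt A$. Suppose that $V$ is completely reducible. Then the tensor products of copies of this module and its dual are semisimple and tilting. So all $\D(\l)$ with $\l$ in the root lattice are irreducible. By reciprocity, the vacuum module of each simple ideal of $\k_-$ is irreducible at the opposite level.

By \cite{GK}, a vacuum module at positive rational shifted level $\kappa'$ is irreducible only if $r^\vee\kappa'=1/j$ for an integer $j$, where $r^\vee$ is the lacing number. This leaves only $\k_-=sp(2)$ with $d=2$, that is, $M_{(6)}$.

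In type $A$ at shifted level $-1$, the argument of Subsection \ref{d1} gives actions of the symmetric groups on the powers of $\D(\om_1)$. The Schur functors have classes $\chi_\mu$, so $T(\mu)=\D(\mu)$ for all $\mu$. Thus the categories at shifted levels $\pm1$ are semisimple. This proves complete reducibility in case $(glsl)$ with $d=1$. With (2) and Lemma \ref{full}, it also proves it for $M_{(6)}$.

Consider the remaining cases with $d=1$, and put $r=\operatorname{rank}\k_-$. The subquotients of sums of tensor powers of $A$ form a symmetric tensor category, and $\bigwedge^{2r+1}A=0\ne\bigwedge^{2r}A$ with respect to $s=-c$. By \eqref{eig}, the self-duality of $A$ is antisymmetric for $s$. By Deligne's theorem \cite{D}, this category is that of the representations of a group $H\subset Sp(2r)$, with $A$ the standard representation.

The composite $R(Sp(2r))\to R(H)\hookrightarrow R_-$ of complexified Grothendieck rings sends the exterior powers to the coefficients of $E_-(t)$, so it is bijective. Hence a Levi factor of $H$ is connected, has rank $r$, and has the same Weyl group as $Sp(2r)$. Therefore $H=Sp(2r)$.

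The category is thus semisimple, and $\Theta$ is full on the powers of $X$ by the first fundamental theorem of invariant theory. The classes of their summands span a ring containing all the $p_j$. So every non-spinorial $T(\mu)$ is such a summand, and Lemma \ref{full} applies. If $\mu$ has at most $r$ parts, then $\vt[T(\mu)]$ has highest weight $\mu$, so $\Theta(T(\mu))=L(\mu)$. These modules exhaust the irreducible objects, so all other $T(\mu)$ are killed.
\end{proof}

\begin{example}
For $M_{(8)}$, the summand $j=2$ in Theorem \ref{structure}(2) involves the module $T(2\om_1)=\D(\om_1)\bt\D(\om_1)$ for $\widehat{sl(2)}$ at level $-4$. Its composition factors, from socle to top, are $L(0),L(2\om_1),L(0)$. They account for the three vectors $P^+$, $(\varphi_{(-1)})^2\one$ and $P^-_{high}$ of \cite[Section 10]{AKMPP}. The subsingular vector found there is thus the top of a tilting module.
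\end{example}

\begin{example}
For $V_{-6}(E_8)$, the types of degree two in \eqref{char} are $(1,26)$, $(7,52)$, $(14,273)$ and $(27,324)$. So the identity begins
$$\prod_{j\ge1}(1-q^j)^{66}\sum_{j\ge0}\dim V_j\,q^j=1+182\,q+12960\,q^2+\cdots,$$
in agreement with $\dim V_1=248$ and $\dim V_2=1+248+27000$.
\end{example}

\end{document}
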